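# Correspondences between projective spaces

Claude

*Autonomous unpublished manuscript*

### ABSTRACT

We disprove Huh's conjectural description of the homology classes of threefolds in $\mathbb P^3\times\mathbb P^3$, and show that it holds outside a thin layer along the boundary of the conjectured region. In every dimension, almost all log-concave sequences of positive integers are multidegrees of correspondences.

*Keywords:* Correspondence, Multidegree, Cremona transformation, Frobenius problem.

## 1. Introduction

A *correspondence* of dimension $n$ is an $n$-dimensional subvariety $X$ of $\mathbb P^n\times\mathbb P^n$. Varieties are reduced and irreducible, over an algebraically closed field $k$ of any characteristic. The *multidegree* of $X$ is the sequence $(e_0,\dots,e_n)$ given by

$$[X]=\sum_i e_i[\mathbb P^{n-i}\times\mathbb P^i],\qquad e_i=H_1^{n-i}H_2^i\cdot X,$$

where $H_1,H_2$ are the two hyperplane classes. We call such sequences *representable*.

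Representable sequences are log-concave, and every log-concave sequence of positive integers has a representable multiple [Huh12, Theorem 21]. An analogue for surfaces in products of several projective spaces is proved in [HHMWW25]. Much less is known if one may not pass to a multiple. Huh proved that every positive log-concave triple is representable, and conjectured the same for quadruples [Huh13, Theorem 1 and Conjecture 19]. Pan settled the case $(1,b,c,1)$ [Pan13], and Grassi and Massarenti realized all positive log-concave sequences $(1,2,e_2,e_3,1)$ over $\mathbb C$ [GM26]. In dimension five, work of Pirio and Russo excludes $(1,2,3,4,2,1)$; see [Huh13, Section 5].

Our aim is to show that Huh's conjecture fails, and that it fails only near the cases of equality.

THEOREM 1. *Let $a,b,c,d$ be positive integers with $b^2\geqslant ac$ and $c^2\geqslant bd$. Put $\Delta=b^2-ac$ and $m=\min(b,c)$. The sequence $(a,b,c,d)$ is not representable in either of the following cases:*

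*(i) $a=1$ and $c^2-bd<\Delta(b-\Delta)(b-1)$.*

*(ii) $\gcd(a,b,c)=1$, $c^2=bd$, and $0<\Delta(b-1)<c$.*

*There are absolute constants $\gamma,C>0$ such that it is representable in either of the following cases:*

*(iii) $m\geqslant C$, $\;b^2\geqslant(1+m^{-\gamma})ac$, and $c^2\geqslant(1+m^{-\gamma})bd$.*

*(iv) $b/a\geqslant c/b+C$ and $c/b\geqslant d/c+C$.*

We note three consequences.

(1) The conjecture is false for every value of $a\geqslant1$.

Case (i) excludes $(1,3,8,21)$. If $p=a+1$ and $q=p^2+p+1$, then $(a,p^2,pq,q^2)$ has $\Delta=p$ and is excluded by (ii).

(2) For each $\epsilon>0$, all but finitely many positive quadruples with $b^2\geqslant(1+\epsilon)ac$ and $c^2\geqslant(1+\epsilon)bd$ are representable.

This follows from (iii), since a bound on $m$ bounds all four entries.

(3) The exponent in (iii) cannot exceed $1$, and (iv) is optimal apart from the value of $C$.

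Take $a=1$, $b$ large and even, $\Delta=b/2$, and $d=b^3-3b\Delta+\Delta^2+\Delta+1$. Then (i) applies. As $b$ grows, $b^2/ac-1\sim1/(2b)$ and $c^2/bd-1\sim1/(4b)$, while the two gaps in (iv) tend to $1/2$ and $1/4$.

The main constructions work in all dimensions.

THEOREM 2. *For each $n\geqslant3$ there are constants $\gamma,C>0$ with the following property. Let $e_0,\dots,e_n$ be positive integers, and put $m=\min(e_1,e_{n-1})$ and $\mu_i=e_i/e_{i-1}$. The sequence is representable in either of the following cases:*

*(i) $m\geqslant C$, and $e_i\leqslant m^{1+\gamma}$ and $e_i^2\geqslant(1+m^{-\gamma})e_{i-1}e_{i+1}$ for $0<i<n$.*

*(ii) $\mu_n\geqslant C$, and $\mu_i\geqslant\mu_{i+1}+C$ for $0<i<n$.*

COROLLARY 3. *Fix $n\geqslant3$. Every sufficiently large multiple of a strictly log-concave sequence of positive integers $(e_0,\dots,e_n)$ is representable. Moreover, as $T\to\infty$, the proportion of representable sequences tends to $1$ among the positive log-concave sequences*

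*(i) with entries at most $T$;*

*(ii) with entries at most $T$ and prescribed $e_0,e_n$;*

*(iii) with $e_0=1$ and $e_1=T$.*

Part (ii) with $e_0=e_n=1$ concerns Cremona transformations of $\mathbb P^n$. Part (iii) concerns rational self-maps given by forms of degree $T$.

The link with arithmetic is as follows. We find an affine space carrying several gradings, so that the interior entries of the multidegree of a suitable hypersurface are the weighted degrees of one polynomial. Prescribing these entries then amounts to writing each of them as a nonnegative combination of the corresponding weights. This is Frobenius' coin problem, with the added requirement that the solutions do not interfere with each other.

Section 2 contains the obstructions. Sections 3 and 4 treat rapidly growing sequences, and Section 5 treats slowly varying ones. The theorems are deduced in Section 6, and Section 7 discusses what remains open.

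We use the standard theory of surfaces, including Zariski decomposition [Bad01, Chapter 14]. By Bertini's theorem we mean that a general hyperplane has irreducible preimage under a morphism from a variety whose image has dimension at least two [Jou83, Théorème 6.3].

## 2. Volumes on a hyperplane section

Suppose that $(a,b,c,d)$ is positive and representable, with $\gcd(a,b,c)=1$. Let $X$ be the normalization of a representing threefold, and let $S_0\subset X$ be the preimage of a general plane in the first factor.

The divisor $S_0$ is irreducible by Bertini's theorem. Its multiplicity divides $a,b,c$, and it has no embedded points because $X$ is normal. Hence $S_0$ is a variety. On a resolution $S$ of $S_0$ we have

$$H_1^2=a,\qquad H_1H_2=b,\qquad H_2^2=c.$$

Write $\operatorname{vol}(D)=\lim_{u\to\infty} 2h^0(S,uD)/u^2$, extended as usual to real divisors. Set $v(t)=\operatorname{vol}(H_2-tH_1)$, a nonincreasing function. The next lemma is the familiar slicing estimate for volumes; compare [LM09].

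LEMMA 4. *We have $d\leqslant3\int_0^\infty v(t)\,dt$.*

*Proof.* Filter sections by their order of vanishing along $S_0$. For positive integers $l,u$ this gives

$$h^0(X,luH_2)\leqslant\sum_{j\geqslant0}h^0(S,luH_2-jH_1)\leqslant u\sum_{i\geqslant0}h^0\big(S,u(lH_2-iH_1)\big).$$

The terms with $i>lb/a$ vanish. Letting $u\to\infty$, we get $d\leqslant\frac3l\sum_{i\geqslant0}v(i/l)$. Now let $l\to\infty$. $\square$

Let $A$ be a nef divisor with $A^2>0$. The index theorem, applied to the positive part of a big divisor $D$, gives $\operatorname{vol}(D)\leqslant(AD)^2/A^2$. Also $\operatorname{vol}(D)=0$ if $AD\leqslant0$. Therefore

$$3\int_0^\infty\operatorname{vol}(A-tH_1)\,dt\leqslant\frac{(A^2)^2}{AH_1}.\tag{2.1}$$

Equality requires $A-tH_1$ to be big for all $t<A^2/AH_1$.

PROPOSITION 5. *Under the above assumptions:*

*(i) If $a=1$ and $0<\Delta\leqslant b$, then $c^2-bd\geqslant\Delta(b-\Delta)(b-1)$.*

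*(ii) If $c^2=bd$ and $\Delta>0$, then $c\leqslant\Delta(b-1)$.*

*Proof.* Let $\pi:S\to\mathbb P^2$ be the first projection.

(i) Here $\pi$ is a sequence of blowups. If $E_i$ are the total transforms of the exceptional curves, then

$$H_2=bH_1-\sum m_iE_i,\qquad m_i\geqslant0,\qquad\sum m_i^2=\Delta.$$

We claim that $A=\Delta H_1-\sum m_iE_i$ is nef. It agrees with $H_2$ on curves contracted by $\pi$. If $Z$ is the strict transform of a plane curve of degree $\delta$, then $E_iZ\leqslant\delta$, so $AZ\geqslant\delta(\Delta-\sum m_i)\geqslant0$.

It follows that $v(t)=(b-t)^2-\Delta$ for $0\leqslant t\leqslant b-\Delta$. We have $A^2=\Delta(\Delta-1)$ and $AH_1=\Delta$. By (2.1), the remaining values of $t$ contribute at most $\Delta(\Delta-1)^2$ to the bound in Lemma 4. This is also true for $\Delta=1$, when $A$ has volume zero. Thus

$$d\leqslant b^3-\Delta^3-3\Delta(b-\Delta)+\Delta(\Delta-1)^2=b^3-3b\Delta+\Delta^2+\Delta.$$

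Since $c=b^2-\Delta$, this is the stated inequality.

(ii) By Lemma 4, equality holds in (2.1) for $A=H_2$. Hence $bH_2-cH_1$ is pseudoeffective. It is orthogonal to $H_2$, so its positive part is numerically trivial. Thus it is numerically equivalent to an effective $\mathbb Q$-divisor $N$, with $NH_2=0$ and $NH_1=\Delta$.

We show that $M=\pi^*\pi_*N-N$ is effective. Write $M=M_+-M_-$ with $M_\pm$ effective and without common components. Each component $E$ of $M_-$ is contracted by $\pi$, so $ME=-bH_2E\leqslant0$. Then $M_-^2\geqslant M_+M_-\geqslant0$. Contracted curves have negative definite intersection form, so $M_-=0$.

Some component $Z$ of $N$ has $H_1Z>0$, and the second projection maps $Z$ to a point $y$. After blowing up $S$, the planes through $y$ pull back to a system with a base-point-free moving part $\Gamma$. The fixed part lies over $y$ and contains $Z$, so $\Gamma H_2=c$ and $\Gamma H_1\leqslant b-1$. Using $\Gamma M\geqslant0$, we obtain

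$$c\leqslant\Gamma\cdot(bH_2-cH_1)=\Gamma N\leqslant\Delta\cdot\Gamma H_1\leqslant\Delta(b-1).\qquad\square$$

*Remark* 6. The bound in (i) is attained for all $b\geqslant2$ and $1\leqslant\Delta\leqslant b$. The surfaces of degree $b$ through a smooth plane curve of degree $\Delta$ define a rational map on $\mathbb P^3$ whose graph has multidegree $(1,b,b^2-\Delta,b^3-3b\Delta+\Delta^2+\Delta)$, and Lemma 7 below applies.

## 3. Linear systems with simple base points

We first remove the restriction on the ambient space, by a variant of [Huh13, Lemma 16].

LEMMA 7. *If an $n$-dimensional subvariety $X\subset\mathbb P^{N_1}\times\mathbb P^{N_2}$ has $e_0,e_n>0$, then its multidegree is representable.*

*Proof.* Fix a smooth point $x\in X$ whose fiber $F$ under $\mathrm{pr}_2$ is finite. A general linear projection $\pi:\mathbb P^{N_1}\dashrightarrow\mathbb P^n$ is regular on $\mathrm{pr}_1(X)$ and injective on $\mathrm{pr}_1(F)$. Its differential is injective on the image of $T_xX$. The fiber of $(\pi\times\mathrm{id})|_X$ through $x$ is therefore a single reduced point. So this map is birational onto its image, and it preserves the multidegree. Repeat with the second factor. $\square$

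As in [KK10], a *linear system* will be a nonzero finite-dimensional subspace $W$ of the function field $K$ of an $n$-dimensional variety. On a suitable normal projective model, $W$ generates an invertible subsheaf $\mathscr L_W$ of $K$. We write $[W_1,\dots,W_n]$ for the intersection number of these sheaves. It is monotone under inclusion, and it does not change when a system is multiplied by a nonzero function.

The *multidegree* of a pair $(V,W)$ is the sequence $\mathscr L_V^{n-i}\mathscr L_W^i$. Following [Huh13], we call $V$ *very big* if the ratios of its elements generate $K$. If $V$ is very big and the multidegree of $(V,W)$ is positive, then it is representable by Lemma 7.

Let $n\geqslant2$. We say that smooth points $p_1,\dots,p_t$ are *imposed simply* on $W$ if the subsystem $W'$ vanishing at them generates $\mathscr I_{\{p_1,\dots,p_t\}}\mathscr L_W$. Replacing $W$ by $W'$ then lowers $e_n$ by $t$ and preserves $e_0,\dots,e_{n-1}$.

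LEMMA 8. *Let $U\subset W$ be linear systems.*

*(i) Suppose that $W$ is very big and that $xU\subset W$ for some nonconstant $x\in K$. If $t<\dim U$, then $t$ general points are imposed simply on $W$.*

*(ii) Suppose that $K=k(x_1,\dots,x_n)$, that $1\in W$, and that $x_iU\subset W$ for all $i$. Let $p_1,\dots,p_t\in\mathbb A^n$ be points at which all elements of $W$ are regular. If they impose independent conditions on $U$, then they are imposed simply on $W$.*

*Proof.* (i) One general point is imposed simply on any very big system, since the resulting base scheme is a general fiber of a birational morphism. By induction, it suffices to prove that $W'$ is very big whenever $t<\dim U$.

Some nonzero $u\in U$ vanishes at all the points. Both $u$ and $xu$ lie in $W'$, so $x$ is a ratio of elements of $W'$. Choose $\lambda\in k$ different from all $x(p_j)$. General points impose independent conditions on $U$, whence

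$$W=W'+(x-\lambda)U\subset W'+(x-\lambda)W.$$

By Nakayama's lemma over $k[x]_{(x-\lambda)}$, the systems $W$ and $W'$ have the same span over $k(x)$. Thus $W'$ is very big.

(ii) Work on a model which dominates $\mathbb P^n$ and is isomorphic to it near the $p_j$. Choose $u_j\in U$ equal to $1$ at $p_j$ and $0$ at the other points. Then $W=W'+\langle u_1,\dots,u_t\rangle$, and $W'$ contains the functions $u_j\cdot(x_i-x_i(p_j))$ for $1\leqslant i\leqslant n$. At $p_j$ these generate the maximal ideal. At every other point they generate a module containing $u_j$. $\square$

The next construction passes from surfaces to threefolds. It is in the spirit of Pan's generalization of the De Jonquières transformations [Pan13].

LEMMA 9. *Let $A,B,D$ be big and base-point-free divisors on a smooth projective surface $S$. Suppose that $|A|$ is very big and that $|D-A|$ and $|D-B|$ are nonempty. Then $(A^2,AD,BD,B^2)$ is representable.*

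*Proof.* Let $\alpha,\beta$ be the tautological quotient classes on

$$\mathbb P(\mathscr O\oplus\mathscr O(A))\times_S\mathbb P(\mathscr O\oplus\mathscr O(B)).$$

They are base-point-free, with $\alpha^2=\alpha A$ and $\beta^2=\beta B$. Let $s,s',t,t'$ be the fiber coordinates, which are sections of $\alpha,\alpha-A,\beta,\beta-B$. Choose nonzero sections $g_1$ of $D-A$ and $g_2$ of $D-B$, and a general section $g_0$ of $D$. Define $X$ by

$$g_0s't'+g_1st'+g_2s't=0.$$

The $g_i$ have finitely many common zeros, so $X$ is a variety birational to $\mathbb P(\mathscr O\oplus\mathscr O(A))$. In particular $|\alpha|$ is very big on $X$. The class of $X$ is $\alpha+\beta+D-A-B$. Its products with $\alpha^3,\alpha^2\beta,\alpha\beta^2,\beta^3$ are $A^2,AD,BD,B^2$. $\square$

We now obtain a range in which Huh's conjecture has no exceptions. The case $a=d=1$ is Pan's theorem.

PROPOSITION 10. *Let $a,b,c,d$ be positive integers with $d\leqslant c$ and $b\leqslant c\leqslant b\lfloor b/a\rfloor$. Then $(a,b,c,d)$ is representable.*

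*Proof.* On the Hirzebruch surface $\mathbb F_a$, let $F$ be a fiber and $H$ a section with $H^2=a$. Put $R=\lfloor b/a\rfloor$ and $\ell_j=b-aj$. For $1\leqslant r\leqslant R$ the divisor $L_r=rH+\ell_rF$ is base-point-free and very big, and

$$HL_r=b,\qquad L_rL_s=rb+s\ell_r,$$

$$h^0(L_r-F)=\sum_{j=0}^r\ell_j,\qquad h^0(L_r-H)=\sum_{j=1}^r(\ell_j+1).$$

In particular $L_1^2=\ell_0+\ell_1$, $\;L_r^2-L_{r-1}^2=\ell_{r-1}+\ell_r$, and $L_rL_R\geqslant c$.

Let $r\geqslant1$ be minimal with $L_r^2\geqslant\min(c,d+\ell_r)$, and let $s\geqslant r$ be minimal with $L_rL_s\geqslant c$. Define nonnegative integers

$$N=L_r^2-d,\qquad t=L_rL_s-c.$$

We check that $N<h^0(L_r-F)$. For $r=1$ this holds because $d>0$. For $r\geqslant2$, minimality gives $N<2\ell_{r-1}+\ell_r\leqslant\ell_{r-2}+\ell_{r-1}+\ell_r$.

Next we check that $t\leqslant N$ and $t<h^0(L_s-H)$.

(1) If $s>r$, then $t<\ell_r$. Also $L_r^2<c$, which forces $N\geqslant\ell_r$.

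(2) If $s=r$, then $t\leqslant N$ because $d\leqslant c$. For $r=1$ we have $t\leqslant\ell_1$, because $c\geqslant b$. For $r\geqslant2$ we have $t<\ell_{r-1}+\ell_r$, because $L_{r-1}^2<c$.

Blow up $N$ general points, with exceptional curves $E_i$, and set

$$A=H,\qquad B=L_r-\sum_{i\leqslant N}E_i,\qquad D=L_s-\sum_{i\leqslant t}E_i.$$

These are base-point-free by Lemma 8(i), applied with a coordinate $x$ on the base of the ruling. The system $|D-A|$ is nonempty by the bound on $t$. So is $|D-B|$, since $L_s-L_r$ is a nonnegative multiple of the negative section. Finally $(A^2,AD,BD,B^2)=(a,b,c,d)$, and Lemma 9 applies. $\square$

## 4. Iterated cones

Fix $a\geqslant1$, and consider the very big system

$$V_n=\langle1,x_1,\dots,x_1^a,x_2,\dots,x_n\rangle.$$

For positive integers $r_i$, let $M(r_1,\dots,r_n)$ be the span of the monomials $x^\alpha$ with $\sum\alpha_i/r_i\leqslant1$.

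LEMMA 11. *Let $n\geqslant2$. Suppose that $W\subset k(x_1,\dots,x_{n-1})$ contains $M(r_1,\dots,r_{n-1})$, and that $(V_{n-1},W)$ has multidegree $(e_0,\dots,e_{n-1})$. Put*

$$\rho=\min(r_1/a,r_2,\dots,r_{n-1}),\qquad f=[\langle1,x_1\rangle,W,\dots,W].$$

*Then $r_2\cdots r_{n-1}\leqslant f\leqslant e_{n-1}/r_1$. For integers $s\geqslant1$ and $w\geqslant0$ with $w/r_1+s/\rho\leqslant1$, define*

$$W^+=W+M(r_1,\dots,r_{n-1},s)+x_n^s\langle1,x_1,\dots,x_1^w\rangle.$$

*Then $(V_n,W^+)$ has multidegree $\big(e_0,\dots,e_{n-1},\,s(e_{n-1}+wf)\big)$.*

*Proof.* The bounds on $f$ follow from monotonicity, since $W$ contains each $\langle1,x_i^{r_i}\rangle$.

A general member of $V_n$ is a hypersurface $x_n=v$ with $v\in V_{n-1}$. Each monomial of $v$ has $\sum\alpha_i/r_i\leqslant1/\rho$. Hence restriction to this hypersurface takes $(V_n,W^+)$ onto $(V_{n-1},W)$, which gives all entries but the last.

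For a suitable $l$, the $l$-th power of each monomial in $M(r_1,\dots,r_{n-1},s)$ is a product of $l$ factors taken from $1$, the $x_i^{r_i}$, and $x_n^s$. By normality, omitting the middle summand does not change $\mathscr L_{W^+}$. Let $F$ be the divisor class of the pencil $\langle1,x_1\rangle$. The remaining system generates the pull-back, under the degree $s$ map $x_n\mapsto x_n^s$, of $\mathscr O(1)$ on $\mathbb P(\mathscr L_W\oplus\mathscr O(wF))$. Since $F^2=0$, the top self-intersection of $\mathscr O(1)$ is $e_{n-1}+wf$. $\square$

PROPOSITION 12. *For each $n\geqslant1$ there are integers $C_n>\delta_n\geqslant0$ with the following property. Let $e_0,\dots,e_n$ be positive integers with $\mu_n\geqslant C_n$ and $\mu_i\geqslant\mu_{i+1}+C_n$ for $0<i<n$. Put $a=e_0$, $q_1=e_1$, and $q_i=\lfloor\mu_i\rfloor$ for $i\geqslant2$. Then $(e_0,\dots,e_n)$ is the multidegree of a pair $(V_n,W)$ with*

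$$W\supset M(q_1-\delta_n,\dots,q_n-\delta_n).$$

*Proof.* For $n=1$, take $W=M(e_1)$. Let $n\geqslant2$, and set

$$\kappa=(4n)^{n-1},\qquad\delta_n=\delta_{n-1}+\kappa,\qquad C_n=\max(C_{n-1},\,2\delta_n+2,\,3\cdot2^n).$$

Let $W$ be the system given by induction for $(e_0,\dots,e_{n-1})$. We apply Lemma 11 with $r_i=q_i-\delta_{n-1}$ for $i<n$ and $s=q_n$, and we also write $r_n=s$. We have $r_1\geqslant e_1/2$ and $r_i\geqslant\mu_i/2$, so

$$e_{n-1}\leqslant2^{n-1}r_1\cdots r_{n-1}\leqslant2^{n-1}r_1f.$$

Let $w\geqslant0$ be minimal such that $t=s(e_{n-1}+wf)-e_n$ is nonnegative. Since $se_{n-1}\leqslant e_n<(s+1)e_{n-1}$,

$$w\leqslant\frac{e_{n-1}}{sf}+1\leqslant\frac{2^nr_1}{s},\qquad t<sf\leqslant2^{n-1}r_2\cdots r_n.$$

From $\rho\geqslant s+C_n/2$ and $s\geqslant C_n$ we get $1-s/\rho\geqslant C_n/(3s)\geqslant w/r_1$. Thus $(V_n,W^+)$ has multidegree $(e_0,\dots,e_{n-1},e_n+t)$.

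It remains to impose $t$ points. Let $U$ be spanned by the monomials with $\alpha_1<\kappa$ and $\alpha_i<r_i/(2n)$ for $i\geqslant2$. Then $\dim U\geqslant2^{n-1}r_2\cdots r_n>t$. All $r_i$ are at least $2\kappa+2$, so $U$ and all $x_iU$ lie in $M(r_1,\dots,r_n)$.

Let $P(x_1)$ be a general polynomial of degree $\kappa$. No nonzero element of $U$ vanishes identically on $\{P=0\}$. We can therefore choose $t$ points of this hypersurface satisfying the hypotheses of Lemma 8(ii). The subsystem $W'\subset W^+$ vanishing at them gives the desired multidegree.

Since $r_1$ is the largest of the $r_i$, the system $W'$ contains $P\cdot M(r_1-\kappa,\dots,r_n-\kappa)$. Hence $P^{-1}W'$ has all the required properties. $\square$

## 5. Frobenius' problem and triangular automorphisms

Shephard realized positive log-concave sequences as mixed volumes of two coordinate simplices [She60], and [Huh12] uses the associated monomial maps. We perturb two such maps into automorphisms of affine space, and then take a hypersurface.

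We need the weighted form of Bézout's theorem. Give $z_1,\dots,z_N$ positive integer degrees. If the leading forms of $f_1,\dots,f_N$ have the origin as their only common zero, then

$$\dim_k k[z]/(f_1,\dots,f_N)=\prod_j\deg f_j\Big/\prod_j\deg z_j.$$

Indeed, the leading forms are a regular sequence. They therefore generate the ideal of leading forms, and the formula follows from its Hilbert series.

PROPOSITION 13. *For each $N\geqslant2$ there is $\kappa\geqslant1$ with the following property. Let $R\geqslant2$ be real, and let $e_0,\dots,e_{N+1}$ be positive integers such that*

*(i) $R^{-1}\leqslant\mu_i\leqslant R$ for $2\leqslant i\leqslant N$,*

*(ii) $\mu_i\geqslant(1+R^{-1})\mu_{i+1}$ for $1<i<N$, and*

*(iii) $e_i\geqslant R^\kappa\max(e_0,e_{N+1})$ for $1\leqslant i\leqslant N$.*

*Then the sequence is the multidegree of a correspondence whose two projections are generically étale.*

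*Proof.* *Step 1: the exponents.* Put $\delta=1/(4R)$, so that $(1+\delta)^3\leqslant1+R^{-1}$. We choose distinct primes $p_1,\dots,p_{N-1},q_2,\dots,q_N$, all at least $2R$, such that $\lambda_i=p_i/q_i$ satisfies

$$(1+\delta)\mu_{i+1}\leqslant\lambda_i\leqslant\mu_i/(1+\delta)\qquad(1<i<N).\tag{5.1}$$

To do so, take $p_1$ and the $q_i$ in $[R^h,2R^h]$, where $h$ is large in terms of $N$. Then take $p_i$ in $[x,(1+\delta)x]$, where $x=(1+\delta)\mu_{i+1}q_i\geqslant R^{h-1}$. This interval contains $[x,x+x^{3/4}]$, in which the number of primes tends to infinity with $x$ [Ing37].

The product $M$ of the chosen primes is bounded by a power of $R$ with exponent depending only on $N$. Choose $\kappa$ so that $R^\kappa>2NM^2/\delta$.

*Step 2: the gradings.* Put $\Pi_i=p_1\cdots p_{i-1}q_{i+1}\cdots q_N$. Define $N$ gradings of $k[z_1,\dots,z_N]$ by

$$\deg_1z_j=q_{j+1}\cdots q_N,\qquad\deg_Nz_j=p_1\cdots p_{j-1},$$

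and, for $1<i<N$,

$$\deg_iz_j=\begin{cases}\Pi_i\,p_i/p_j&\text{if }j\leqslant i,\\ \Pi_i\,q_i/q_j&\text{if }j\geqslant i.\end{cases}$$

In each grading the weights are at most $M$ and have no common factor, and $\deg_iz_i=\Pi_i$. We claim that

$$\frac{\deg_iz_j}{\Pi_j}\leqslant\frac{e_i}{(1+\delta)e_j}\qquad(i\neq j).\tag{5.2}$$

For $1<i<N$, the left side is $\lambda_{j+1}\cdots\lambda_i$ if $j<i$, and $(\lambda_i\cdots\lambda_{j-1})^{-1}$ if $j>i$. So (5.1) gives the claim. For $i=1$ or $i=N$, the left side is the reciprocal of a product of $|i-j|$ of our primes. It is at most $(2R)^{-|i-j|}$, and (i) gives the claim.

*Step 3: the polynomial.* Fix $j$. The numbers $\deg_jz_l$ with $l\neq j$ generate $\mathbb Z/\Pi_j$. Since $e_j>NM^2$, there is a monomial $G_j$ with $\deg_jG_j=e_j$ in which every $z_l$ with $l\neq j$ has exponent less than $\Pi_j$. The exponent of $z_j$ is at most $e_j/\Pi_j$. By (5.2),

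$$\deg_iG_j\leqslant\frac{e_i}{1+\delta}+NM^2<e_i\qquad(i\neq j).$$

Thus, in the $i$-th grading, $G=G_1+\dots+G_N$ has degree $e_i$ and leading form $G_i$.

*Step 4: the correspondence.* Define two triangular coordinate systems on $\mathbb A^N$:

$$u_1=z_N,\quad u_j=z_j^{q_j}+z_{j-1}\ \ (j>1);\qquad v_N=z_1,\quad v_j=z_j^{p_j}+z_{j+1}\ \ (j<N).$$

Let $\varphi(s)$ and $\psi(t)$ be general polynomials of degrees $e_{N+1}$ and $e_0$. The hypersurface

$$G(z)=\varphi(s)+\psi(t)$$

in $\mathbb A^{N+2}$ is irreducible by Bertini's theorem. Since $\varphi'$ and $\psi'$ are nonzero, it is reduced, and the maps $(u,s)$ and $(v,t)$ to $\mathbb A^{N+1}$ are generically étale. Their degrees are $e_0$ and $e_{N+1}$. Together they embed the hypersurface in $\mathbb A^{N+1}\times\mathbb A^{N+1}$. Let $X$ be its closure in $\mathbb P^{N+1}\times\mathbb P^{N+1}$.

Let $1\leqslant i\leqslant N$. A general linear section of class $H_1^{N+1-i}H_2^i$ meets $X$ only in its affine part. This part is Cohen–Macaulay, so the intersection number is the length of the intersection. Use two of the linear equations to eliminate $s$ and $t$. There remain

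(a) $N-i$ general affine equations in $u$,

(b) $i-1$ general affine equations in $v$, and

(c) the equation $G-\varphi(s)-\psi(t)=0$, where $s$ and $t$ are affine functions of $u$ and $v$ respectively.

Every $u_j$ and $v_j$ has degree at most $M^2$ in the $i$-th grading. By (iii), equation (c) still has leading form $G_i$. We show that the system has length $e_i$.

If $i=1$, then (a) defines a general line in the coordinates $u$. On it, $z_j$ is a polynomial of degree $\deg_1z_j$, so (c) is a polynomial of degree $e_1$. The case $i=N$ is symmetric.

Suppose $1<i<N$, and put $A=q_i\Pi_i$ and $B=p_i\Pi_i$. The $\lambda_j$ decrease strictly and lie in $[R^{-1},R]$, while our primes are at least $2R$. Hence every $z_j$ has degree less than $\min(A,B)$. Among the monomials occurring in $u$, those of highest degree are the $z_j^{q_j}$ with $j\geqslant i$, of degree $A$. Among those occurring in $v$, they are the $z_j^{p_j}$ with $j\leqslant i$, of degree $B$.

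The leading forms of (a) and (b) thus force each of the vectors $(z_j^{q_j})_{j\geqslant i}$ and $(z_j^{p_j})_{j\leqslant i}$ to be a multiple of a fixed vector with nonzero entries. Both involve $z_i$, so at a common zero either all coordinates vanish or none does. The monomial $G_i$ rules out the second alternative. By the weighted Bézout theorem, the length is

$$\frac{A^{N-i}B^{i-1}e_i}{\prod_{j<i}(B/p_j)\prod_{j\geqslant i}(A/q_j)}=e_i.\qquad\square$$

## 6. Proofs of the main results

*Proof of Theorem 2.* Case (ii) follows from Proposition 12.

For (i), choose $\kappa$ valid in Proposition 13 for $N=n-1,n,n+1$. Set $\gamma=\frac12(2\kappa+1)^{-3}$, and take $C\geqslant2^{1/\gamma}$. Define

$$R_0=m^{2\gamma},\qquad R_{l+1}=R_l^{2\kappa+1},$$

so that $R_3=m$. By log-concavity, $e_i\geqslant m$ for $0<i<n$, and $e_0,e_n\leqslant R_0m$.

One of the three disjoint intervals $(m/R_{l+1},m/R_l]$, with $l=0,1,2$, contains neither $e_0$ nor $e_n$. Fix such an $l$. If $e_0>m/R_l$, prepend a $1$ to the sequence. If $e_n>m/R_l$, append a $1$. The new sequence has end entries at most $m/R_{l+1}$, and its other entries lie in $[m/R_l,R_lm]$. It satisfies the hypotheses of Proposition 13 with $R=R_l^2$.

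To delete a prepended entry, cut the resulting correspondence with a general hyperplane from the second factor. To delete an appended entry, use the first factor. These sections are irreducible by Bertini's theorem, and generically reduced because the projections are generically unramified. Now apply Lemma 7. $\square$

*Proof of Theorem 1.* The inequality in (i) forces $0<\Delta<b$, so (i) and (ii) follow from Proposition 5.

Consider (iv), with $C$ large. If $d\leqslant c$, use Proposition 10. If $d\geqslant C_3c$, use Proposition 12. Suppose $c<d<C_3c$. Proposition 12 for $(a,b,c)$ gives a system $W\supset M(r_1,r_2)$ with $r_1=b-\delta_2$ and $r_2=\lfloor c/b\rfloor-\delta_2$. As $C\to\infty$, the numbers $r_1,r_2,\rho$ of Lemma 11 tend to infinity and $r_1r_2/c$ tends to $1$, uniformly in $a,b,c$.

For large $C$, Lemma 11 therefore applies whenever $1\leqslant s\leqslant C_3$ and $0\leqslant w\leqslant\frac9{10}r_1$. For fixed $s$, the last entry $s(c+wf)$ runs from $sc$ to at least $\frac95sc$, in steps of size $sf\leqslant c/5$. The intervals $[sc,\frac95sc]$ cover $[c,C_3c]$ except for $(\frac95c,2c)$. So we can choose $s,w$ with

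$$0\leqslant t:=s(c+wf)-d\leqslant c/5.$$

The monomials $u$ with $x_1u\in M(r_1,r_2)$ span a space of dimension at least $(r_2+1)(r_1/2-1)>c/5$. The system $W^+$ is very big, since it contains $1,x_1,x_2,x_3$. By Lemma 8(i), imposing $t$ general points gives the multidegree $(a,b,c,d)$.

For (iii), we may assume $b\leqslant c$ by symmetry. Let $2\gamma$ be the exponent in Theorem 2 for $n=3$. If $c\leqslant m^{1+2\gamma}$, apply Theorem 2(i). Otherwise $c/b>m^{2\gamma}$, and the hypotheses give

$$b/a-c/b\geqslant m^\gamma,\qquad c/b-d/c\geqslant m^\gamma/2.$$

For large $m$ we are in case (iv). $\square$

*Proof of Corollary 3.* Large multiples of a strictly log-concave sequence satisfy Theorem 2(i).

For the density statements, divide each variable entry $e_i$ by $T$ in cases (i) and (ii), and by $T^i$ in case (iii). The sequences become points of an increasingly fine grid in a fixed bounded semialgebraic set with nonempty interior. In case (ii), this set is defined using only the inequalities among $e_1,\dots,e_{n-1}$.

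Fix a compact subset of the interior. For large $T$, all grid points in it satisfy Theorem 2(i) in the first two cases, and Theorem 2(ii) in the third. Such subsets exhaust the volume of the set. $\square$

## 7. Further discussion

We can now say exactly when the multiple in [Huh12, Theorem 21] is unnecessary.

COROLLARY 14. *The following are equivalent.*

*(i) Whenever a positive multiple of $\xi\in A_l(\mathbb P^{n_1}\times\mathbb P^{n_2})$ is the class of a subvariety, so is $\xi$.*

*(ii) $\min(l,n_1,n_2,n_1+n_2-l)\leqslant2$.*

*Proof.* By [Huh12, Theorem 21], a class $\xi$ as in (i) has the form

$$\sum_{i=0}^re_i[\mathbb P^{\alpha+r-i}\times\mathbb P^{\beta+i}]$$

with $(e_i)$ positive and log-concave. Conversely, every such class with $r\geqslant1$ has a multiple which is the class of a subvariety.

Condition (ii) forces $r\leqslant2$. If $r=1$ or $2$, then $(e_i)$ is representable by [Huh13, Theorem 1 and Remark 15]. The same bihomogeneous equations define a subvariety of $\mathbb P^{\alpha+r}\times\mathbb P^{\beta+r}$ of class $\xi$. If $r=0$, take the product of a linear space and a hypersurface in a linear space. This is possible unless $\alpha\in\{0,n_1\}$ and $\beta\in\{0,n_2\}$, in which case the cited theorem gives $e_0=1$.

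If (ii) fails, we can take $r=3$ and $(e_i)=(1,3,8,21)$. Suppose that $\xi$ were the class of a subvariety. Cut it with $\alpha$ general hyperplanes from the first factor and $\beta$ from the second. Each section is irreducible, and has multiplicity one because $e_0=1$. By Lemma 7, this contradicts Theorem 1(i). $\square$

Soprunov and Soprunova proved the counterpart of Huh's planar theorem for mixed areas of two lattice polygons, and conjectured it for two lattice polytopes in any dimension [SS24]. Their conjecture also fails in dimension three. If $P,Q$ had normalized mixed volumes $(1,3,8,21)$, then $P$ would be a unimodular simplex. The monomials in $P$ and $Q$ would give a pair of linear systems with this multidegree, the first very big.

Theorem 1 is not a complete list of the representable quadruples. We also do not know the best exponent $\gamma$, and the one supplied by our proof is small. For $n\geqslant4$, the two ranges of Theorem 2 do not cover all patterns of growth. We expect the conclusion reached in dimension three to persist.

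CONJECTURE 15. *For every $n$ and $\epsilon>0$, all but finitely many sequences of positive integers with $e_i^2\geqslant(1+\epsilon)e_{i-1}e_{i+1}$ for $0<i<n$ are representable.*
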